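\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\divg}{div}

\title[A short proof of regularity from $B^3$ to $\S^3$]{A short proof of the regularity of minimizing $p$-harmonic maps from $B^3$ to $\S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 35B65, 35J60}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazowiecka, Mi\'skiewicz and Tokarczuk that minimizing $p$-harmonic maps from $B^3$ into $\S^3$ are locally $C^{1,\alpha}$ for $p\ge\frac{7-\sqrt{17}}{2}$. It rests on a pointwise inequality for $\log|\nabla u|$, used only where $\nabla u\neq0$, and needs no Sobolev estimates for second derivatives and no regularization of the gradient. For $p\ge2$ we also give a second proof, which involves only first derivatives of the map.
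\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an exponent $1<p<\infty$, an open set $\Omega\subset\R^n$ and a closed Riemannian manifold $\cN\subset\R^L$. Write $W^{1,p}(\Omega,\cN)$ for the set of maps in $W^{1,p}(\Omega,\R^L)$ that take almost all their values in $\cN$. Such a map $u$ is a \emph{minimizing $p$-harmonic map} if no other one with the same trace has smaller energy
\[
E_p(u)\coloneqq\int_\Omega|\nabla u|^p\dif x .
\]
Minimizers need not be continuous. For instance, when $p<3$ the identity of $\S^2$ is the trace of a map in $W^{1,p}(B^3,\S^2)$, although it has no continuous extension to the ball. The general theory, due to Schoen--Uhlenbeck \cite{SU1} for $p=2$ and to Hardt--Lin \cite{HL} for all $p$, gives $C^{1,\alpha}$ regularity outside a closed set of dimension at most $n-\lfloor p\rfloor-1$.

More is true when the target is a sphere of large enough dimension. Schoen and Uhlenbeck \cite{SU3} showed this for $p=2$, and in particular they excluded singularities of minimizers from $B^3$ to $\S^3$. Their results were sharpened by Okayasu \cite{Okayasu} and Li \cite{Li}. Versions for other exponents were found by Xin--Yang \cite{XY} and Nakauchi \cite{Nakauchi}.

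The case of maps from $B^3$ to $\S^3$ with $p\ne2$ arose in Gastel's work on Cosserat elasticity \cite{Gastel}, where regularity was proved for $2\le p\le\frac{32}{15}$. Mazowiecka and Mi\'skiewicz \cite{MM} reached $p\in[2,2.366]\cup[2.961,3]$, and together with Gastel \cite{GMM} they extended the first interval to $[2,2.642]$. Recently Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} covered the remaining exponents above $2$, as well as a range below $2$. Our purpose is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MMT}}]\label{th:main}
Let $p_0\coloneqq\frac{7-\sqrt{17}}{2}$ and $p_0\le p<3$. Then every minimizing $p$-harmonic map $u\in W^{1,p}(B^3,\S^3)$ belongs to $C^{1,\alpha}_{\mathrm{loc}}(B^3)$ for some $\alpha\in(0,1)$.
\end{theorem}

For $p\ge3$ the same conclusion is part of the general theory.

The proof in \cite{MMT} has four technical components: $W^{2,2}$ estimates that hold across the critical set $\{\nabla u=0\}$; a regularization of $|\nabla u|$, with a passage to the limit in two integral inequalities; a mixed Kato--Cauchy--Schwarz inequality, whose constant is found by optimizing a family of quadratic forms; and a search for a parameter that gives two coefficients the right sign. We use none of these. We apply the Bochner formula to $\log|\nabla u|$, where the Hessian is disposed of by one Cauchy--Schwarz inequality, and we test the result with functions that vanish near the critical set. The only outside inputs are the general theorem of Hardt and Lin and the Schauder estimates. The proof is complete at the end of Section~\ref{s:regularity}. Section~\ref{s:area} adds a different argument for $p\ge2$, with no Bochner formula at all.

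Several ideas are borrowed. The plan of playing stability against the Bochner formula comes from \cite{SU3}. Our Cauchy--Schwarz step is a Kato-type estimate, in the line of \cite{Okayasu,Gastel,MM,MMT}. Powers of $|\nabla u|$ with an adjustable exponent were introduced as test functions in \cite{GMM}. At $p=p_0$ our exponent is the one used in \cite{MMT}, and we do not improve on their threshold. Equations for the logarithm of the gradient are classical for harmonic maps between surfaces \cite{SY} and for $p$-harmonic functions in the plane \cite{Alessandrini}.

\section{Outline of the Proof}

As usual, the question is reduced to homogeneous maps.

\begin{definition}
A \emph{minimizing tangent map} is a map $U\in W^{1,p}_{\mathrm{loc}}(\R^n,\S^3)$ that is homogeneous of degree $0$ and minimizes $E_p$ in every ball.
\end{definition}

\begin{theorem}[{\cite[Theorems 3.1 and 4.5]{HL}}]\label{th:HL}
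Let $p>1$, and let $\ell$ be an integer such that all minimizing tangent maps $\R^j\to\S^3$ with $1\le j\le\ell$ are constant. The value $\ell=\lfloor p\rfloor$ always has this property. Then a minimizing $p$-harmonic map from an open subset of $\R^n$ to $\S^3$ is locally $C^{1,\alpha}$, for some $\alpha\in(0,1)$, everywhere if $n\le\ell$, and outside a discrete set if $n=\ell+1$.
\end{theorem}

The singular set of a tangent map is invariant under dilations. Hence for $n\le\ell+1$ the restriction $u\coloneqq U|_{\S^{n-1}}$ of a minimizing tangent map is of class $C^{1,\alpha}$. We call $u$ a minimizing tangent map as well. Throughout we write
\[
s\coloneqq|\nabla u|,\qquad G_\eps\coloneqq\{s>\eps\}\subset\S^{n-1}\quad(\eps\ge0).
\]
Since $U$ has no radial derivative, its Euler--Lagrange equation reduces to
\begin{equation}\label{eq:EL}
-\divg(s^{p-2}\nabla u)=s^pu\qquad\text{weakly on }\S^{n-1}.
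\end{equation}

The main case is $n=3$. In Section~\ref{s:bochner} we bound from below the divergence of a vector field built from $\nabla\log s$. In Section~\ref{s:stability} we derive the stability inequality. In Section~\ref{s:regularity} we test each of them with a truncated power of $s$ and add the results. The terms containing $\nabla s$ can then be discarded, and when the truncation is removed we are left with
\begin{equation}\label{eq:goal}
\int_{\S^2}s^m\Bigl(s^2-\tfrac34(3-p)\Bigr)\le\int_{\S^2}s^m(s^2-2)
\end{equation}
for some $m>0$. Since $\frac34(3-p)<2$, this forces $s\equiv0$.

The truncation keeps every integration by parts inside a compact subset of $G_0$, and it is removed only after all derivatives of $s$ have disappeared. So we need no information on second derivatives near the critical set, and the following standard fact is enough.

\begin{lemma}\label{le:smooth}
A minimizing tangent map $u\in C^{1,\alpha}(\S^{n-1},\S^3)$ is smooth in $G_0$.
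\end{lemma}

\begin{proof}
Work with $U$ in a small ball on which $\nabla U$ stays close to a fixed nonzero matrix. Near that matrix the map $A\mapsto|A|^{p-2}A$ is smooth and has positive definite derivative. The equation $-\divg(|\nabla U|^{p-2}\nabla U)=|\nabla U|^pU$ therefore shows that the difference quotients $V_h$ of $U$ solve uniformly elliptic linear systems $\divg(\mathcal A_h\nabla V_h)=\divg F_h$. If $U\in C^{j,\alpha}$ with $j\ge1$, then $\mathcal A_h$, $F_h$ and $V_h$ are bounded in $C^{j-1,\alpha}$, uniformly in $h$. The interior Schauder estimates for such systems \cite[Chapter 5]{GM} bound $V_h$ in $C^{j,\alpha}$ on a smaller ball. Thus $U\in C^{j+1,\alpha}$ there, and the claim follows by induction.
\end{proof}

\section{Logarithmic Bochner Inequality}\label{s:bochner}

Let $n=3$. On $G_0$ put $\xi\coloneqq\nabla\log s$, and define a function $\theta$ with values in $[0,1]$ by
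\[
|du(\xi)|^2=\theta s^2|\xi|^2,
\]
with $\theta=0$ where $\xi=0$. Define a vector field $X$ on $G_0$ by
\[
\langle X,Y\rangle\coloneqq\langle\xi,Y\rangle+(p-2)s^{-2}\langle du(\xi),du(Y)\rangle\qquad\text{for all tangent vectors }Y.
\]
In particular,
\begin{equation}\label{eq:Xxi}
\langle X,\xi\rangle=\bigl(1+(p-2)\theta\bigr)|\xi|^2 .
\end{equation}

\begin{lemma}[Logarithmic Bochner Inequality]\label{le:bochner}
Let $p>1$, and let $u\in C^1(\S^2,\S^3)$ be a solution of \eqref{eq:EL} that is smooth in $G_0$. Then
\begin{equation}\label{eq:bochner}
2\divg X\ge2-s^2-(p-2)^2\theta(1-\theta)|\xi|^2\qquad\text{in }G_0 .
\end{equation}
\end{lemma}

\begin{proof}
In an orthonormal frame $e_1,e_2$, let $u_i$ and $u_{ij}$ denote the first and second covariant derivatives of the $\R^4$-valued function $u$. The part of $u_{ij}$ tangent to $\S^3$ is $H_{ij}\coloneqq u_{ij}+\langle u_i,u_j\rangle u$. In terms of $\tau\coloneqq H_{11}+H_{22}=\Delta u+s^2u$, equation \eqref{eq:EL} reads
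\begin{equation}\label{eq:tau}
\tau=-(p-2)\,du(\xi).
\end{equation}
Consequently $s^2X=\frac12\nabla s^2-\sum_{\beta=1}^4\Delta u^\beta\,\nabla u^\beta$. Bochner's formula for a function $f$ on $\S^2$ states that
\[
\divg\bigl(\tfrac12\nabla|\nabla f|^2-\Delta f\,\nabla f\bigr)=|\nabla^2f|^2-(\Delta f)^2+|\nabla f|^2 .
\]
We sum it over the components $f=u^\beta$. Since $\sum_{i,j}\langle u_i,u_j\rangle^2\ge\frac12s^4$, we get
\begin{equation}\label{eq:plain}
\divg(s^2X)=|H|^2+\sum_{i,j}\langle u_i,u_j\rangle^2-|\tau|^2-s^4+s^2\ge|H|^2-|\tau|^2+s^2-\tfrac12s^4 .
\end{equation}

Now fix a point and choose the frame so that $\xi=|\xi|e_1$ there. By \eqref{eq:tau},
\[
\langle\tau,u_1\rangle=-(p-2)\theta s^2|\xi|,\qquad|\tau|^2=(p-2)^2\theta s^2|\xi|^2 .
\]
Differentiating $s^2$ in the direction $e_1$ gives $s^2|\xi|=\langle H_{11},u_1\rangle+\langle H_{12},u_2\rangle$. With $Z\coloneqq H_{11}-\frac12\tau$, this becomes
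\[
\langle Z,u_1\rangle+\langle H_{12},u_2\rangle=\bigl(1+\tfrac{p-2}2\theta\bigr)s^2|\xi| .
\]
By the Cauchy--Schwarz inequality, $|Z|^2+|H_{12}|^2\ge\bigl(1+\frac{p-2}2\theta\bigr)^2s^2|\xi|^2$. Hence
\begin{align*}
|H|^2-|\tau|^2&=2|Z|^2+2|H_{12}|^2-\tfrac12|\tau|^2\\
&\ge\Bigl(2+2(p-2)\theta-\tfrac12(p-2)^2\theta(1-\theta)\Bigr)s^2|\xi|^2\\
&=2s^2\langle X,\xi\rangle-\tfrac12(p-2)^2\theta(1-\theta)s^2|\xi|^2 .
\end{align*}
Insert this in \eqref{eq:plain}, whose left-hand side equals $s^2\divg X+2s^2\langle X,\xi\rangle$. The terms $2s^2\langle X,\xi\rangle$ cancel, and division by $\frac12s^2$ gives \eqref{eq:bochner}.
\end{proof}

\section{Stability Inequality}\label{s:stability}

The next inequality is well known; see \cite{SU3,Nakauchi,GMM,MMT}. For test functions supported in $G_0$ it follows from a Taylor expansion, whether $p$ is above or below $2$.

\begin{lemma}[Stability Inequality]\label{le:stability}
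Let $p>1$ and $n\ge2$, and let $u\in C^1(\S^{n-1},\S^3)$ be a minimizing tangent map. Then every Lipschitz function $g$ with compact support in $G_0$ satisfies
\begin{equation}\label{eq:stability}
\int_{G_0}s^{p-2}g^2\Bigl((3-p)s^2-\tfrac34(n-p)^2\Bigr)\le\int_{G_0}s^{p-2}\Bigl(3|\nabla g|^2+(p-2)s^{-2}|du(\nabla g)|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Use polar coordinates $x=r\omega$. Put $S\coloneqq|\nabla U|=s/r$ and $\varphi\coloneqq\eta(r)g(\omega)$, where $\eta\in C_c^\infty(0,\infty)$. For a unit vector $a\in\R^4$ let
\[
f\coloneqq\langle a,U\rangle,\qquad W\coloneqq U+t\varphi a,\qquad U_t\coloneqq W/|W| .
\]
We have $|W|^2=1+2t\varphi f+t^2\varphi^2$ and $|\nabla U_t|^2=|W|^{-2}|\nabla W|^2-\frac14|W|^{-4}\bigl|\nabla|W|^2\bigr|^2$. Therefore $|\nabla U_t|^2=S^2+2tL+t^2M+O(t^3)$, where
\begin{align*}
L&=\langle\nabla f,\nabla\varphi\rangle-S^2\varphi f,\\
M&=|\nabla\varphi|^2-4\varphi f\langle\nabla f,\nabla\varphi\rangle+S^2\varphi^2(4f^2-1)-|\nabla(\varphi f)|^2 .
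\end{align*}
On the support of $\varphi$ the functions $S$, $1/S$ and $|\nabla\varphi|$ are bounded. So, uniformly on this set,
\begin{equation}\label{eq:taylor}
|\nabla U_t|^p=S^p+ptS^{p-2}L+\tfrac p2t^2S^{p-2}\bigl(M+(p-2)S^{-2}L^2\bigr)+o(t^2).
\end{equation}
By minimality, the coefficient of $t^2$ has nonnegative integral. We sum over $a$ in an orthonormal basis of $\R^4$. From $\sum f^2=1$, $\sum f\nabla f=0$ and $\sum|\nabla f|^2=S^2$ we obtain
\[
\sum M=3|\nabla\varphi|^2-S^2\varphi^2,\qquad\sum L^2=|dU(\nabla\varphi)|^2+S^4\varphi^2,
\]
and thus
\[
(3-p)\int S^p\varphi^2\le\int S^{p-2}\Bigl(3|\nabla\varphi|^2+(p-2)S^{-2}|dU(\nabla\varphi)|^2\Bigr).
\]
After separating variables, this is \eqref{eq:stability} with $\frac14(n-p)^2$ replaced by the quotient
\[
\int_0^\infty(\eta')^2r^{n+1-p}\dif r\Big/\int_0^\infty\eta^2r^{n-1-p}\dif r .
\]
For $\eta(r)=r^{(p-n)/2}\zeta(\lambda\log r)$, with $0\ne\zeta\in C_c^\infty(\R)$ and $\lambda>0$, the quotient equals $\frac14(n-p)^2+\lambda^2\int(\zeta')^2/\int\zeta^2$. It remains to let $\lambda\to0$.
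\end{proof}

\section{Regularity --- proof of the main theorem}\label{s:regularity}

We first exclude tangent maps in dimension two, by a shortened form of the argument in \cite[Proposition 6.1]{MMT}.

\begin{proposition}\label{pr:circle}
For $p>1$, every minimizing tangent map $u\colon\S^1\to\S^3$ is constant.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:HL} we may assume that $p<2$, and we know that $u\in C^1$. By \eqref{eq:EL}, the continuous function $v\coloneqq s^{p-2}u'$ satisfies $v'=-s^pu$. Hence $(u\wedge v)'=0$, and so $s^{p-1}=|u\wedge v|$ is constant. Suppose that $s>0$. Then $u''+s^2u=0$, and periodicity gives $s\ge1$. But \eqref{eq:stability} with $n=2$ and $g\equiv1$ gives $(3-p)s^2\le\frac34(2-p)^2<1$, which is impossible because $3-p>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:circle}, Theorem~\ref{th:HL} applies with $\ell=2$. Thus every minimizing tangent map $u\colon\S^2\to\S^3$ is $C^{1,\alpha}$, and it is smooth in $G_0$ by Lemma~\ref{le:smooth}. If we show that each such $u$ is constant, then Theorem~\ref{th:HL} with $\ell=3$ finishes the proof.

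Choose the exponents
\[
(k,m)\coloneqq\begin{cases}\bigl(\frac{3-p}2,\,1\bigr)&\text{if }2\le p<3,\\[2pt](2-p,\,2-p)&\text{if }p_0\le p<2.\end{cases}
\]
In both cases they are positive and $m=p-2+2k$. For $\eps>0$ put
\[
g\coloneqq(s^k-\eps^k)_+,\qquad h\coloneqq(s^m-\eps^m)_+ .
\]
These are Lipschitz functions with compact support in $G_0$. Their gradients equal $ks^k\xi$ and $ms^m\xi$ in $G_\eps$, and vanish almost everywhere outside $G_\eps$.

Inequality \eqref{eq:stability}, divided by $3-p$, gives
\begin{equation}\label{eq:A}
\int_{G_\eps}s^{p-2}g^2\Bigl(s^2-\tfrac34(3-p)\Bigr)\le\int_{G_\eps}A\,s^m|\xi|^2,\qquad A\coloneqq\frac{k^2\bigl(3+(p-2)\theta\bigr)}{3-p}.
\end{equation}
Next, multiply \eqref{eq:bochner} by $h$ and integrate by parts. Using \eqref{eq:Xxi}, and $h\le s^m$ in the last term of \eqref{eq:bochner}, we find
\begin{equation}\label{eq:B}
\int_{G_\eps}B\,s^m|\xi|^2\le\int_{G_\eps}h\,(s^2-2),\qquad B\coloneqq2m\bigl(1+(p-2)\theta\bigr)-(p-2)^2\theta(1-\theta).
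\end{equation}

We claim that $A\le B$ for all $\theta\in[0,1]$. If $2\le p<3$, then $A\le1$ and $B\ge2-\frac14$. If $p_0\le p<2$, then $p-2=-k$ and $m=k$, so that
\begin{align*}
\frac{1+k}{k}(B-A)&=(1+k)(2-3k\theta+k\theta^2)-k(3-k\theta)\\
&=(2-3k-k^2)+k(1-\theta)\bigl(2+k-(1+k)\theta\bigr).
\end{align*}
The second summand is nonnegative. So is the first, because $0<k\le2-p_0=\frac{\sqrt{17}-3}2$ and this number is the positive root of $2-3k-k^2$. This proves the claim.

Now \eqref{eq:A} and \eqref{eq:B} give
\[
\int_{G_\eps}s^{p-2}g^2\Bigl(s^2-\tfrac34(3-p)\Bigr)\le\int_{G_\eps}h\,(s^2-2).
\]
As $\eps\to0$, both $s^{p-2}g^2$ and $h$ increase to the bounded function $s^m$ on $G_0$, and we arrive at \eqref{eq:goal}. The integrals of $s^{m+2}$ cancel and leave
\[
\frac{3p-1}{4}\int_{\S^2}s^m\le0 .
\]
Hence $s\equiv0$, and $u$ is constant.
\end{proof}

\section{Area Inequality --- a second proof for \texorpdfstring{$p\ge2$}{p at least 2}}\label{s:area}

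This section is not needed for Theorem~\ref{th:main}. It shows that for $2\le p<3$, the range that matters in \cite{Gastel}, Lemmas~\ref{le:smooth} and~\ref{le:bochner} can be replaced by a lower bound for the area of the image. The first assertion below is due to Solomon \cite{Solomon} for harmonic maps, and his results were carried over to $p$-harmonic maps in \cite{DT}. For $p=2$, a comparison of upper and lower energy bounds is also the basis of \cite{Li}.

\begin{lemma}[Area Inequality]\label{le:area}
Let $p>1$, and let $u\in C^1(\S^2,\S^3)$ be a nonconstant solution of \eqref{eq:EL}. Then the image of $u$ meets every great circle, and $\int_{\S^2}s^2\ge4\pi$.
\end{lemma}

\begin{proof}
Suppose that $u$ omits a great circle. After a rotation, $u^1+iu^2$ has no zeros. Since $\S^2$ is simply connected, $u^1+iu^2=\rho e^{i\psi}$ with $C^1$ real functions $\rho>0$ and $\psi$. Testing \eqref{eq:EL} with $\psi\cdot(-u^2,u^1,0,0)$ gives $\int_{G_0}s^{p-2}\rho^2|\nabla\psi|^2=0$. Outside $G_0$ we have $\nabla\psi=0$ as well, so $\psi$ is constant. After another rotation, $u^1=\rho>0$. Testing \eqref{eq:EL} with $(1,0,0,0)$ now gives $\int s^p\rho=0$, so $u$ is constant, a contradiction.

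Regard $\S^3$ as the unit quaternions and $\R^3$ as the imaginary ones. For a unit vector $a\in\R^3$, the fibres of the Hopf map $y\mapsto ya\bar y$ are great circles, so $ua\bar u\colon\S^2\to\S^2$ is onto. With $w_i\coloneqq\bar uu_i\in\R^3$, this map has derivatives $2u(w_i\times a)\bar u$ and absolute Jacobian $4|\langle a,w_1\times w_2\rangle|$. The area formula gives $4\pi\le4\int|\langle a,w_1\times w_2\rangle|$. Averaging over $a$, we conclude that $4\pi\le2\int|w_1\times w_2|\le\int s^2$.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{th:main} for $2\le p<3$]
By Theorem~\ref{th:HL}, minimizing tangent maps $u\colon\S^2\to\S^3$ are $C^1$, and it suffices to show that they are constant. For $p\ge2$ the function $|\cdot|^p$ is $C^2$ on the whole space of matrices. Hence the expansion \eqref{eq:taylor} is uniform without a lower bound on $S$; here $S^0=1$, and $(p-2)S^{p-4}L^2$ is read as $0$ where $S=0$. The proof of Lemma~\ref{le:stability} therefore applies to $g\equiv1$ and yields
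\[
\int_{\S^2}s^p\le\tfrac34(3-p)\int_{\S^2}s^{p-2}\le\tfrac34\int_{\S^2}s^{p-2}.
\]
Suppose that $u$ is not constant. Since $(s^2-1)(s^{p-2}-1)\ge0$, Lemma~\ref{le:area} gives
\[
\int_{\S^2}(s^p-s^{p-2})\ge\int_{\S^2}(s^2-1)\ge0 .
\]
As $\int s^{p-2}>0$, the last two displays contradict each other.
\end{proof}

\end{document}
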